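\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\wLp}{L^{p,\infty}}
\newcommand{\wlp}{\ell^{p,\infty}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ap}{\aleph}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bs}{\setminus}
\newcommand{\cem}{\stackrel{c}{\hookrightarrow}}

\begin{document}

\title{Weak $L^p$ spaces over arbitrary measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We classify the spaces $\wLp(\mu)$, for arbitrary
measures $\mu$, up to Banach space isomorphism. The invariants are
cardinal numbers read off from the Maharam decomposition of $\mu$.
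They also decide when one such space embeds into another. Outside
the case of countably many atoms, an embedding exists only if a
complemented one does, and two spaces which embed into each other are
isomorphic. In particular, if $\mu$ is $\si$-finite and not purely
atomic, the isomorphic type of $\wLp(\mu)$ depends only on the Maharam
type of $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Leung showed in \cite{L1} that $\wlp$, $\wLp[0,1]$ and
$\wLp[0,\infty)$ are isomorphic, and he classified the purely atomic
weak $L^p$ spaces in \cite{L2}. In \cite{L3} he proved that a purely
non-atomic weak $L^p$ space embeds into an atomic one only when the
measure is essentially $\si$-finite and countably generated. Leung and
Sabarudin \cite{LS} then took up the classification of the purely
non-atomic spaces. They obtained several isomorphic invariants, found
that the ranges $p<2$ and $p\geq2$ behave differently, and gave a
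classification in a special case. Here we solve the isomorphism
problem and the embedding problem for all measure spaces and all
$1<p<\infty$.

Some terminology is needed to state the result. Scalars are real, $p$
is fixed, and $p'=p/(p-1)$. We write $X(\mu)$ for $\wLp(\mu)$, with the
quasi-norm
\[ \|f\|=\sup_{c>0}c\,\mu\{|f|>c\}^{1/p}. \]
For an infinite cardinal $\ka$, let $G_\ka$ be $\{-1,1\}^\ka$ with the
usual product probability. If $A$ is a set, $A\times G_\ka$ is the
direct sum of $|A|$ copies of $G_\ka$. A set of finite positive measure
is \emph{homogeneous of type $\ka$} if its normalized measure algebra
is isomorphic to that of $G_\ka$. Atoms are assigned type $0$.

Given $\mu$, choose a maximal family $(\Om_i)_{i\in I}$ of almost
disjoint sets of finite positive measure, each an atom or homogeneous.
We call these sets the \emph{pieces} of $\mu$, and write $\ka_i$ for
the type of $\Om_i$. By Maharam's theorem \cite[Chapter 33]{F}, every
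$\si$-finite set is covered, up to a null set, by countably many
pieces. Functions in $X(\mu)$ have $\si$-finite support, so we may and
do regard $\mu$ as the direct sum of its pieces. Let $\si_\mu$ be the
least uncountable cardinal such that
\[ \sup_{i\in H}\ka_i<\si_\mu\quad\text{for every countable }H\subseteq I. \]
For infinite cardinals $\ka$ and real numbers $t>0$, put
\begin{align*}
c_\mu(\ka)&=\ap_0+|\{i:\ka_i\geq\ka\}|,\\
a_\mu(t)&=c_\mu(\ap_0)+|\{i:\ka_i=0,\ \mu(\Om_i)\leq t\}|.
\end{align*}
These quantities do not depend on the choice of pieces. Indeed, a piece
from one choice overlaps only countably many pieces from another, and
overlapping pieces have the same type. For an infinite cardinal
$\theta$, set
\[ a^\theta_\mu(t)=a_\mu(t)+\theta,\qquad
c^\theta_\mu(\ka)=\begin{cases}c_\mu(\ka)+\theta&\text{if }\ka\leq\theta,\\
c_\mu(\ka)&\text{if }\ka>\theta.\end{cases} \]
We call $\theta$ \emph{admissible for $\nu$} if
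\[ \theta=\ap_0\quad\text{when }p\geq2,\qquad
\ap_0\leq\theta<\si_\nu\quad\text{when }p<2. \]
Thus the superscript $\theta$ may be ignored when $p\geq 2$. Finally,
$\mu$ is \emph{ample} if it has a non-atomic piece or uncountably many
pieces.

\begin{thm}\label{main}
Let $1<p<\infty$, and let $\mu$ and $\nu$ be ample. The following are
equivalent.
\begin{enumerate}
\item $\wLp(\mu)$ is isomorphic to a complemented subspace of $\wLp(\nu)$.
\item $\wLp(\mu)$ is isomorphic to a subspace of $\wLp(\nu)$.
\item $\si_\mu\leq\si_\nu$, and there are a cardinal $\theta$ admissible
for $\nu$ and a constant $0<C<\infty$ such that, for all $\ka$ and $t$,
\[ c^\theta_\mu(\ka)\leq c^\theta_\nu(\ka),\qquad
a^\theta_\mu(t)\leq a^\theta_\nu(Ct). \]
\end{enumerate}
Moreover, $\wLp(\mu)$ and $\wLp(\nu)$ are isomorphic if and only if
$\si_\mu=\si_\nu$ and, for some admissible $\theta$ and some $C$,
\[ c^\theta_\mu=c^\theta_\nu,\qquad
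a^\theta_\mu(t/C)\leq a^\theta_\nu(t)\leq a^\theta_\mu(Ct)\quad(t>0). \]
\end{thm}

Ampleness leaves no gap in the classification. If $\mu$ consists of
countably many atoms, then $X(\mu)$ is finite dimensional, or
isomorphic to $\ell^\infty$, or isomorphic to $\wlp$ and hence to
$X[0,1]$. Theorem 6 of \cite{L2} says which case occurs. In the first
two cases $X(\mu)$ has the Dunford--Pettis property. An ample measure
never gives such a space, because its weak $L^p$ space contains a
complemented copy of $\wlp$ (Lemma \ref{square}), and $\wlp$ fails that
property \cite{L2}.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] If $\mu$ is $\si$-finite and not purely atomic, then
$X(\mu)$ is isomorphic to $X(G_\ka)$ for exactly one $\ka$, namely
$\ka=\sup_i\ka_i$.
\item[(b)] For uncountable $\ka$, the spaces $X(\ka\times G_\ka)$ and
$X(G_\ka)$ are isomorphic if and only if $p<2$.
\item[(c)] $X(\mu)$ embeds into an atomic weak $L^p$ space if and only
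if $\mu$ has only countably many non-atomic pieces, all of type
$\ap_0$. It is then isomorphic to an atomic weak $L^p$ space.
\end{enumerate}
\end{cor}

For purely non-atomic $\mu$, part (c) is the main theorem of \cite{L3}.
Part (a) shows that the isomorphism of $\wLp[0,1]$ with
$\wLp[0,\infty)$ persists for every Maharam type. The proof in
\cite{L1} approximates the identity by a sequence of finite rank
operators, which is impossible for uncountable types. We use
hypercontractive operators instead.

The separation of scales and the ultrafilter limit in \S3 come from
\cite{L1}. The use of sparse sums of independent variables for $p<2$
is classical; see \cite{JS}. Lemma \ref{vanish}(a), Proposition
\ref{tail} and Lemma \ref{small} adapt arguments from \cite{L2,L3}. We
have not been able to compare our statements one by one with those of
\cite{LS}, and we claim no priority for individual invariants or for
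special cases of Theorem \ref{sparse}. No result of \cite{LS} is used.

We write $E\sim F$ if $E$ and $F$ are isomorphic, and $E\cem F$ if $E$
is isomorphic to a complemented subspace of $F$. The norm
$\sup_A\mu(A)^{-1/p'}\int_A|f|$, where $0<\mu(A)<\infty$, lies between
$\|f\|$ and $p'\|f\|$. In particular,
$\|\sum f_l\|\leq p'\sum\|f_l\|$. Operators which are contractive on
$L^1$ and $L^\infty$ are contractive for this norm. We also use the
following form of the Marcinkiewicz theorem \cite[\S5.3]{BL}: if $p<2$,
an operator of norm at most $2$ on $L^1$ and on $L^2$ is bounded on
weak $L^p$, with a bound depending only on $p$.

\section{Proof of the Main Theorem}

Theorem \ref{main} rests on three results. The first two are proved in
\S3 and the third in \S4.

\begin{thm}\label{noise}
If $\nu$ is ample and $\ap_0\leq\theta<\si_\nu$, then
$X(\N\times G_\theta)\cem X(\nu)$.
\end{thm}

\begin{thm}\label{sparse}
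If $p<2$, then $X(\theta\times G_\theta)\cem X(G_\theta)$ for every
infinite cardinal $\theta$.
\end{thm}

\begin{thm}\label{nec}
If $X(\mu)$ embeds into $X(\nu)$, then condition {\rm(3)} of Theorem
\ref{main} holds.
\end{thm}

We need two elementary lemmas as well.

\begin{lem}\label{copy}
Suppose that to the pieces $\Om_i$ of $\mu$ there correspond pairwise
disjoint sets $E_i$, each contained in finitely many pieces of $\nu$ of
type at least $\ka_i$. If the ratios $\nu(E_i)/\mu(\Om_i)$ are bounded
and bounded away from $0$, then $X(\mu)\cem X(\nu)$.
\end{lem}

\begin{proof}
After passing to an equivalent quasi-norm, we may assume that the
ratios equal $1$. If $\ka_i$ is infinite, each homogeneous part of
$E_i$ carries $\ka_i$ independent fair signs, and pasting them together
gives such a family on $E_i$. So in all cases the measure algebra of
$\Om_i$ embeds into that of $E_i$ with preservation of measure. This
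gives an isometric embedding of $X(\mu)$. Taking conditional
expectations on each $E_i$, and $0$ elsewhere, defines a bounded
projection onto its range.
\end{proof}

For $k\in\Z$, let $\G_k(\mu)$ be the set of atomic pieces of $\mu$ whose
measure lies in $(2^{k-1},2^k]$.

\begin{lem}\label{square}
If $\mu$ is ample, then $\wlp\cem X(\mu)$ and
$X(\mu)\sim X(\mu)\oplus X(\mu)$.
\end{lem}

\begin{proof}
Write $X(\mu)=Y\oplus Z$, where $Y$ corresponds to the non-atomic
pieces and the uncountable classes $\G_k(\mu)$. Halving each of these
pieces and classes shows that $Y\sim Y\oplus Y$. Since $\mu$ is ample,
$Y$ contains a complemented copy of $\wlp$ or of $X[0,1]$, and these two
spaces are isomorphic \cite{L1}. Now $Z$ lives on countably many atoms,
so $\wlp\oplus Z\sim\wlp$ by \cite[Theorem 6]{L2}. Hence
$X(\mu)\sim Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{nec}.
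Assume (3). By Lemma \ref{square}, it is enough to divide the pieces of
$\mu$ into finitely many groups, and to prove (1) for each group.

Let $I_1$ consist of the non-atomic pieces $i$ for which
$c_\mu(\ka_i)>\ap_0$ and $\max(\ka_i,c_\mu(\ka_i))>\theta$. For these,
$c_\mu(\ka_i)\leq c_\nu(\ka_i)$. Being a non-increasing function from
cardinals to cardinals, $c_\nu$ takes finitely many values. Fix one of
them, $\lambda$, and consider the group of those $i\in I_1$ with
$c_\nu(\ka_i)=\lambda$. If the group is non-empty, then $\lambda$ is
uncountable. Looking at the least type in the group, we see that it has
at most $\lambda$ members. Well-order it in type at most $\lambda$, and
choose sets $E_i$ recursively. When $i$ is reached, fewer than
$\lambda$ pieces of $\nu$ have been used, so uncountably many unused
pieces of type at least $\ka_i$ remain. Finitely many of them contain a
set $E_i$ of measure $\mu(\Om_i)$. Lemma \ref{copy} now applies.

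Let $I_2$ be the union of the classes $\G_k=\G_k(\mu)$ with
$|\G_k|>\theta$. For these, $|\G_k|\leq a_\nu(C2^k)$. Index each class
by the ordinals $\al<|\G_k|$. Order $I_2$ first by $\al$ and then by the
position of $k$ in a fixed enumeration of $\Z$. When an atom of $\G_k$
is reached, at most $|\al|+\ap_0<a_\nu(C2^k)$ pieces of $\nu$ have been
used. Hence uncountably many unused pieces contain a set of measure in
$(0,C2^k]$. A finite union of such sets has measure in
$[C2^k,2C2^k]$, and we assign it to the atom. Again Lemma \ref{copy}
applies.

Let $I_0$ be the set of remaining pieces. It contains at most $\theta$
atoms. Its non-atomic pieces satisfy either $c_\mu(\ka_i)=\ap_0$ or
$\max(\ka_i,c_\mu(\ka_i))\leq\theta$. Considering the least type of
each kind, we find that there are countably many of the first kind and
at most $\theta$ of the second. Since $\si_\mu\leq\si_\nu$, all types
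in $I_0$ are bounded by some $\theta_1$ with
$\theta\leq\theta_1<\si_\nu$. By Lemma \ref{copy}, the space over $I_0$
embeds complementably into $X(\theta\times G_{\theta_1})$. If $p\geq2$,
then $\theta=\ap_0$, and Theorem \ref{noise} finishes the proof of (1).
If $p<2$, Theorems \ref{sparse} and \ref{noise} give
\[ X(\theta\times G_{\theta_1})\cem X(\theta_1\times G_{\theta_1})
\cem X(G_{\theta_1})\cem X(\nu). \]

The inequalities in (3) survive an increase of $\theta$ or of $C$.
Therefore the condition in the last sentence of the theorem says
exactly that (3) holds in both directions. This is necessary for
isomorphism. It is also sufficient, by Pe\l czy\'nski's decomposition
method: two spaces which are isomorphic to their squares, and embed
complementably into each other, are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), $\si_\mu=\ka^+$, while $c_\mu$ and $a_\mu$ are identically
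$\ap_0$. In (b), both measures have $\si=\ka^+$. Their invariants agree
for $\theta=\ka$, but not for $\theta=\ap_0$. For (c), an atomic $\nu$
has $\si_\nu=\ap_1$ and $c_\nu\equiv\ap_0$, so Theorem \ref{nec} gives
the necessity. Conversely, under the stated condition, the non-atomic
part of $\mu$ contributes $\{0\}$ or, by \cite{L1}, a copy of $\wlp$.
\end{proof}

\section{The space $\wLp(G_\theta)$}

Both constructions use the following criterion. Let $\mathcal S$ be the
space of simple functions supported on finitely many pieces of $\mu$.

\begin{prop}\label{crit}
Let $(\pi_n)$ be probability measures, and let $K<\infty$. Suppose that
$V_n:X(\mu)\to X(\pi_n)$ are linear maps and $\Lambda_n$ are bilinear
forms on $X(\pi_n)\times\mathcal S$ with the following properties.
\begin{enumerate}
\item[(i)] $\|V_nf\|\leq K\|f\|$, and $V_n$ is bounded from $X(\mu)$
into $L^{q_n}(\pi_n)$ for some $q_n\in(p,\infty)$.
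\item[(ii)] For each $h\in\mathcal S$ and all sufficiently large $n$,
\[ |\Lambda_n(g,h)|\leq K\|g\|\,\|h\|_\infty\,\mu\{h\neq0\}^{1/p'}
\qquad(g\in X(\pi_n)). \]
\item[(iii)] $\Lambda_n(V_nf,h)\to\int fh\,d\mu$ for all $f\in X(\mu)$
and $h\in\mathcal S$.
\end{enumerate}
Then, given $m_n>0$, there are $\ep_n\in(0,m_n]$ such that
$X(\mu)\cem X(\oplus_n\ep_n\pi_n)$.
\end{prop}

\begin{proof}
Let $K_n$ be the norm of $V_n$ as a map into $L^{q_n}$. For
$\|f\|\leq1$ and $s>0$,
\[ s^p\pi_n\{|V_nf|>s\}\leq\psi_n(s):=
\min(s^p,\,K^p,\,K_n^{q_n}s^{p-q_n}). \]
Outside some compact interval $D_n\subseteq(0,\infty)$ we have
$\psi_n\leq2^{-n}$. Choose $\ep_n\leq m_n$ decreasing so fast that the
intervals $\ep_n^{-1/p}D_n$ are pairwise disjoint. Put
$Vf=(\ep_n^{-1/p}V_nf)_n$. For $\|f\|\leq1$,
\[ \|Vf\|^p\leq\sup_{c>0}\sum_n\psi_n(c\ep_n^{1/p})\leq K^p+1. \]
So $V$ is bounded. It remains to find a bounded left inverse.

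If $g=(g_n)\in X(\oplus\ep_n\pi_n)$, then $\ep_n^{1/p}g_n$ has
quasi-norm at most $\|g\|$ in $X(\pi_n)$. Fix a free ultrafilter
$\mathcal U$ on $\N$, and set
$\Lambda(g,h)=\lim_{\mathcal U}\Lambda_n(\ep_n^{1/p}g_n,h)$. This form
satisfies the estimate in (ii). Hence, on each piece,
$A\mapsto\Lambda(g,\chi_A)$ is an absolutely continuous measure. Let
$Sg$ be its density. Taking $h=\chi_A\operatorname{sgn}Sg$, we get
$\int_A|Sg|\leq K\|g\|\mu(A)^{1/p'}$ whenever $A$ lies in finitely many
pieces. Thus $Sg\in X(\mu)$ and $\|Sg\|\leq K\|g\|$. The map $S$ is
linear, and $SVf=f$ by (iii).
\end{proof}

For $0<\rho<1$, let $N_\rho$ be the operator on $G_\theta$ which
multiplies each product of $d$ distinct coordinates by $\rho^d$. It is
convolution with a probability measure, and $N_\rho f\to f$ in $L^1$ as
$\rho\to1$. Bonami's hypercontractive inequality \cite{B} states that
\[ \|N_\rho f\|_q\leq\|f\|_r\quad\text{if }1<r<q<\infty\text{ and }
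\rho^2\leq\frac{r-1}{q-1}. \]
Let $N_\rho$ act on $A\times G_\theta$ copy by copy. The inequality
remains true, since the $\ell^q$ norm is at most the $\ell^r$ norm.
Given $\rho$, we can choose such $r$ and $q$ with $r<p<q$, and with
$q\leq2$ if $p<2$. Weak $L^p$ is continuously contained in $L^r+L^q$,
and $N_\rho$ is also a contraction on $L^q$. Therefore
\begin{equation}\label{hyper}
N_\rho:X(A\times G_\theta)\to L^q(A\times G_\theta)\quad\text{is bounded.}
\end{equation}
Fix a sequence $\rho_n\uparrow1$ in $(0,1)$.

\begin{proof}[Proof of Theorem \ref{noise}]
If $\theta=\ap_0$, then $X(\N\times G_\theta)\sim X[0,\infty)\sim\wlp$
by \cite{L1}, and Lemma \ref{square} applies. Let $\theta$ be
uncountable. Since $\theta<\si_\nu$, the types of some countably many
pieces of $\nu$ have supremum at least $\theta$. So there are infinite
cardinals $\theta_1\leq\theta_2\leq\cdots$ with supremum $\theta$, and
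disjoint sets $E_n$ of measure $m_n>0$, such that $E_n$ lies in a piece
of type at least $\theta_n$. (If one piece has type at least $\theta$,
take $\theta_n=\theta$ and subdivide that piece.)

Let $\mu$ be the measure of $\N\times G_\theta$, and let $\pi_n$ be the
normalized measure of $\{1,\dots,n\}\times G_{\theta_n}$. We identify
$X(\pi_n)$ with the functions in $X(\mu)$ which live on the first $n$
copies and depend only on the first $\theta_n$ coordinates. This
identification multiplies the quasi-norm by $n^{1/p}$. Let $Q_n$ be the
projection onto these functions given by restriction and conditional
expectation. Define
\[ V_nf=n^{1/p}N_{\rho_n}Q_nf,\qquad
\Lambda_n(g,h)=n^{-1/p}\int gh\,d\mu. \]
Property (i) follows from \eqref{hyper}, and (ii) holds for every $n$.
By martingale convergence, $N_{\rho_n}Q_nf\to f$ in $L^1$ of each copy
of $G_\theta$, which gives (iii). Proposition \ref{crit} and Lemma
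\ref{copy} yield $X(\mu)\cem X(\oplus\ep_n\pi_n)\cem X(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Let $\mu$ be the measure of $\theta\times G_\theta$, and let $\pi_n$ be
the measure of $G_\theta$ for every $n$. Put $\delta=\delta_n=2^{-n}$.
On $G_\theta$ we can find independent random elements
$\omega_\al,\eta_\al$ ($\al<\theta$) such that $\omega_\al$ is
uniformly distributed in $G_\theta$, and $\eta_\al$ takes the values
$1,-1,0$ with probabilities $\delta/2,\delta/2,1-\delta$. For
$f\in L^1(\mu)+L^2(\mu)$, set
\[ R_nf=\sum_\al\eta_\al f(\al,\omega_\al). \]
Then $\|R_nf\|_1\leq\delta\|f\|_1$ and
$\|R_nf\|_2=\delta^{1/2}\|f\|_2$. Also,
$\E(R_nf\cdot R_nh)=\delta\int fh\,d\mu$ for $h\in\mathcal S$. Define
\[ V_nf=\delta^{-1/p}R_nN_{\rho_n}f,\qquad
\Lambda_n(g,h)=\delta^{-1/p'}\E(g\,R_nh). \]
Relative to the measure $\delta\mu$, the operator $R_nN_{\rho_n}$ is a
contraction on $L^1$ and on $L^2$. Hence the $V_n$ are uniformly
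bounded on weak $L^p$. As $R_n$ is bounded on $L^q$ for $1\leq q\leq2$,
the rest of (i) follows from \eqref{hyper}. Next,
$\Lambda_n(V_nf,h)=\int hN_{\rho_n}f\,d\mu$, which gives (iii).

To check (ii), let $A=\{h\neq0\}$, and take $n$ so large that
$m=\delta\mu(A)\leq1$. Let $Z$ be the number of $\al$ for which
$\eta_\al\neq0$ and $(\al,\omega_\al)\in A$. It is a finite sum of
independent indicators with total mean $m$, so
$\pi_n\{Z\geq k\}\leq m^k/k!$. Since $|R_nh|\leq\|h\|_\infty Z$,
\[ \E|g\,R_nh|\leq\|h\|_\infty\sum_{k\geq1}\int_{\{Z\geq k\}}|g|
\leq p'\|g\|\,\|h\|_\infty\,m^{1/p'}\sum_{k\geq1}(k!)^{-1/p'}. \]
This is (ii). Apply Proposition \ref{crit} with $m_n=2^{-n}$, and then
Lemma \ref{copy}.
\end{proof}

\section{Embeddings of $\wLp(\oplus_{i\in I}\Om_i)$}

This section is devoted to Theorem \ref{nec}. Let $I$ and $J$ index the
pieces of $\mu$ and $\nu$. Fix $T:X(\mu)\to X(\nu)$ with
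$\|f\|\leq\|Tf\|\leq L\|f\|$. Let $B_i$ be the space of bounded
functions supported on $\Om_i$. For $H\subseteq J$, let $P_H$ denote
restriction to the pieces in $H$, and put
\[ d(H)=\ap_0+|H|+\sup_{j\in H}\ka_j. \]
Thus $d(H)<\si_\nu$ when $H$ is countable.

For $g\in X(\nu)$ put $\phi_g(c)=c^p\nu\{|g|>c\}$, and use the same
notation for $\mu$. Let $M$ be the set of $g\in X(\nu)$ such that
$\phi_g(c)\to0$ both as $c\to0$ and as $c\to\infty$. By truncation, $M$
is the closure of the bounded functions supported on finitely many
pieces. It is a lattice ideal. For finitely many functions $h_l$, we
write $\oplus h_l$ for the sum of disjoint copies of them, so that
\[ \|\oplus h_l\|^p=\sup_c\sum_l\phi_{h_l}(c)\leq\sum_l\|h_l\|^p. \]
If $\phi_g(c)>\delta$, the same holds for some rational $c$ nearby.
Consequently, among uncountably many non-zero functions, uncountably
many satisfy $\phi_g(c)>\delta$ with the same $c$ and $\delta>0$. If the
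functions have quasi-norm $1$, we may take $\delta=1/2$. A sum of $n$
disjoint functions of this kind has quasi-norm at least
$(n\delta)^{1/p}$.

Given $\ep>0$, we fix a bounded symmetric random variable $\xi$ with
$\|\xi\|=1$. If $p\neq2$, it is a fair sign. If $p=2$, we require
$\|\xi\|_2>8L/\ep$; a symmetrized truncation of $t^{-1/2}$ on $(0,1)$
will do. Let $s_n$ be the quasi-norm of a sum of $n$ independent copies
of $\xi$. By the central limit theorem and Khinchine's inequality,
\begin{equation}\label{sn}
s_n\geq\tfrac14\|\xi\|_2\sqrt n\quad\text{for large }n,\qquad
s_n=O(\sqrt n).
\end{equation}
An \emph{$\ep$-family} on $\Om_i$ is a family of independent copies of
$\xi$ on the normalized piece, each multiplied by $\mu(\Om_i)^{-1/p}$.
Any signed sum of $n$ of its members has quasi-norm $s_n$. A piece of
type at least $\ka$ carries an $\ep$-family of cardinality $\ka$.

Call a family in $X(\mu)$ \emph{null} if each bounded functional
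vanishes on all but countably many of its members. If a family is not
null, it contains a bounded sequence whose first $n$ terms, with
suitable signs, have a sum of quasi-norm at least a constant multiple
of $n$. Hence $\ep$-families are null, and so is every family supported
on distinct pieces.

\begin{lem}\label{vanish}
\begin{enumerate}
\item[(a)] If $(x_\al)$ is null and $H\subseteq J$, then
$P_HTx_\al=0$ for all but at most $d(H)$ indices $\al$.
\item[(b)] If $p\geq2$ and $H$ is countable, then $P_HT$ vanishes on
$B_i$ for all but countably many $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Functions on the pieces in $H$ are separated by $d(H)$ functionals
of the form $g\mapsto\int_Ag$.

(b) We may assume that $H$ is a single piece, so that $P_H$ is bounded
into $L^1(\nu)$. If the claim fails, there are $m,\delta>0$ and
functions $x_n$, on distinct pieces of measure at most $m$, with
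$|x_n|\leq1$ and $\|P_HTx_n\|_1\geq\delta$. For all signs,
$\|\sum_{n\leq N}\pm n^{-1/p}x_n\|\leq m^{1/p}$. Since $L^1$ has cotype
$2$, it follows that $\sum n^{-2/p}<\infty$. This is false for
$p\geq2$.
\end{proof}

The next result extends \cite[Proposition 10]{L3} to arbitrary targets.

\begin{prop}\label{tail}
There are countable sets $I_*\subseteq I$ and $J_*\subseteq J$ such
that $P_{J\bs J_*}T(B_i)\subseteq M$ for all $i\notin I_*$.
\end{prop}

\begin{proof}
Suppose not. By recursion on $\al<\omega_1$, we obtain functions
$x_\al$ on distinct pieces, with $|x_\al|\leq1$, and pairwise disjoint
countable sets $H_\al\subseteq J$, such that
$g_\al=P_{H_\al}Tx_\al\notin M$. Pass to an uncountable subfamily for
which the pieces have measure at most $m$, and each $\phi_{g_\al}$ has
upper limit greater than $\delta>0$ at $0$ or at $\infty$.

Fix $k\in\N$. For each $\al$ there are rationals $c_1,\dots,c_k>0$ with
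$c_{l+1}\leq c_l/2$ and $\phi_{g_\al}(c_l)>\delta$. Infinitely many
indices, which we relabel $1,2,\dots$, share the same rationals. Put
$g=\sum_{n\leq N}n^{-1/p}g_n$. Then $g$ is the average, over all signs
$e_n=\pm1$, of
\[ \Bigl(\sum_{n\leq N}e_nP_{H_n}\Bigr)
T\Bigl(\sum_{n\leq N}e_nn^{-1/p}x_n\Bigr). \]
Hence $\|g\|\leq p'Lm^{1/p}$.

On the other hand, take $s>0$ with $(c_k/s)^p\geq4$, and let
$N\geq(c_1/s)^p$. For each $l$, at least $(c_l/s)^p/4$ integers $n$
satisfy $c_l/2<sn^{1/p}\leq c_l$. For each of them,
$\nu\{n^{-1/p}|g_n|>s\}\geq\delta c_l^{-p}$. These sets of integers are
disjoint for different $l$, and the $g_n$ are disjoint. Therefore
$\phi_g(s)\geq k\delta/4$. For large $k$ this is a contradiction.
\end{proof}

From now on, let $\theta=\ap_0$ if $p\geq2$, and $\theta=d(J_*)$ if
$p<2$. This cardinal is admissible for $\nu$. Call $i$ \emph{good} if
$T(B_i)\subseteq M$. Apply Lemma \ref{vanish} to $J_*$, using (b) if
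$p\geq2$ and (a) if $p<2$. Together with Proposition \ref{tail}, it
shows that
\begin{equation}\label{good}
\text{all but at most $\theta$ pieces of $\mu$ are good.}
\end{equation}

The following lemma selects images which behave like disjoint
functions. Put $r_n=0$ if $p\geq2$, and $r_n=\sqrt n$ if $p<2$. In both
cases $r_n=o(n^{1/p})$.

\begin{lem}\label{select}
There is a constant $K_p$, depending only on $p$, with the following
property. Let each of $D_1,\dots,D_n$ be an uncountable family of
bounded functions supported on distinct pieces of $\mu$; the families
may coincide. Let $E$ be a finite union of pieces of $\nu$. Then there
are $x_l\in D_l$, on distinct pieces, such that
\[ \Bigl\|\sum_{l=1}^nTx_l\Bigr\|\leq
K_p\bigl(\|\oplus h_l\|+R\,\nu(E)^{1/p}r_n\bigr) \]
whenever $Tx_l=b_l+h_l$ with $|b_l|\leq R\chi_E$.
\end{lem}

\begin{proof}
Write $g_l=Tx_l$. If $p\geq2$, Lemma \ref{vanish}(b) lets us choose the
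$x_l$ successively so that the $g_l$ are disjoint and vanish on $E$.
Then $|g_l|\leq|h_l|$, and the estimate follows.

Let $p<2$, and put $Q_0=0$. Once $g_1,\dots,g_l$ are chosen, define
$Q_l$ piece by piece. It is $0$ on the pieces where $g_1,\dots,g_l$ all
vanish. On each of the countably many other pieces, it is the
conditional expectation given $g_1,\dots,g_l$. The equation $Q_lTx=0$
amounts to the vanishing of countably many functionals at $x$. Since
$D_{l+1}$ is null, it has a member $x_{l+1}$, on a new piece, with
$Q_lg_{l+1}=0$.

The $Q_l$ are increasing orthogonal projections on $L^2(\nu)$, and they
are contractive on $L^1(\nu)$. So the operator
\[ \Delta(\oplus f_l)=\sum_{l=1}^n(Q_l-Q_{l-1})f_l \]
has norm at most $1$ on $L^2$ and at most $2$ on $L^1$. It is therefore
bounded on weak $L^p$ by a constant depending only on $p$. Now
$\sum g_l=\Delta(\oplus h_l)+\Delta(\oplus b_l)$. The last term is
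supported on $E$ and has $L^2$ norm at most $R(n\nu(E))^{1/2}$. By
H\"older's inequality, its quasi-norm is at most
$R\nu(E)^{1/p}\sqrt n$.
\end{proof}

\begin{lem}\label{small}
Let $\ka$ be an infinite cardinal, and let $H$ be the set of pieces of
$\nu$ of type at least $\ka$. Suppose that $T$ maps an $\ep$-family of
cardinality $\ka$ into $M$. Then its linear span contains an $x$ with
$\|x\|=1$ and $\|P_{J\bs H}Tx\|<\ep$.
\end{lem}

\begin{proof}
Put $U=P_{J\bs H}T$, and suppose that $\|Ux\|\geq\ep\|x\|$ on the span.
If $F\subseteq J\bs H$ is finite, there are infinitely many members
$\zeta$ of the family with $\|P_FU\zeta\|$ as small as we please. For
uncountable $\ka$ this follows from Lemma \ref{vanish}(a), because
$d(F)<\ka$. For $\ka=\ap_0$, the set $F$ consists of atoms, and the
family is a weakly null sequence since $s_n=o(n)$.

As $U\zeta\in M$, a gliding hump argument now gives distinct members
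$\zeta_n$ and disjoint finite sets $F_n\subseteq J$ such that
$y_n=P_{F_n}U\zeta_n$ satisfies $\|U\zeta_n-y_n\|\leq2^{-n}$. The $y_n$
are disjoint elements of $M$ with $\|y_n\|\leq L$. For every finite
$S\subseteq\N$,
\begin{equation}\label{two}
\frac{\ep}{p'}s_{|S|}-p'\leq\Bigl\|\sum_{n\in S}y_n\Bigr\|
\leq p'(Ls_{|S|}+p').
\end{equation}
The middle term is at most $L|S|^{1/p}$. If $p\geq2$, this contradicts
\eqref{sn} and, for $p=2$, the choice of $\xi$.

Let $p<2$. Suppose that $\limsup_n\phi_{y_n}(c)>0$ for some $c$. Along
a subsequence, the middle term of \eqref{two} is then at least a
constant multiple of $|S|^{1/p}$, contradicting the upper bound. So
$\phi_{y_n}\to0$ pointwise. The convergence is uniform on compact
subsets of $(0,\infty)$, since $\phi_g(c)\leq(b/a)^p\phi_g(a)$ for
$a\leq c\leq b$. Each $\phi_{y_n}$ tends to $0$ at $0$ and at $\infty$.
Hence there is a subsequence $(y_{n_k})$ for which the sets
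$\{\phi_{y_{n_k}}>2^{-k}\}$ are pairwise disjoint. Then
$\sum_k\phi_{y_{n_k}}\leq L^p+1$, contradicting the lower bound in
\eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We establish the three inequalities in turn, with $\theta$ as above.

\medskip\noindent\emph{Step 1: $\si_\mu\leq\si_\nu$.}
First note that $\si_\nu$ has uncountable cofinality. Otherwise it is
the supremum of a sequence of smaller uncountable cardinals. For each
of these, the types of some countable set of pieces have at least that
supremum, and the union of these sets contradicts the definition of
$\si_\nu$.

Suppose that $\si_\mu>\si_\nu$. Then the types of some countably many
pieces of $\mu$ have supremum at least $\si_\nu$, so one of them has
type at least $\si_\nu$. Take $\ep=1$ and an $\ep$-family of
cardinality $\si_\nu$ on this piece. Since $d(H)<\si_\nu$ for countable
$H$, Lemma \ref{vanish}(a) and recursion give $\ap_1$ members with
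pairwise disjoint images. Thus $s_n\leq Ln^{1/p}$, which contradicts
\eqref{sn} if $p\geq2$. The images are non-zero, so we also have
$(n\delta)^{1/p}\leq Ls_n$ for some $\delta>0$. This contradicts
\eqref{sn} if $p<2$.

\medskip\noindent\emph{Step 2: $c^\theta_\mu\leq c^\theta_\nu$.}
Suppose that $c^\theta_\mu(\ka)>c^\theta_\nu(\ka)$, and let
$\ep=1/(4K_p)$. Put $\lambda=c^\theta_\nu(\ka)^+$. This is an
uncountable regular cardinal, and $\mu$ has at least $\lambda$ pieces
of type at least $\ka$. We claim that $\lambda$ of them carry an
$\ep$-family of cardinality $\ka$ which $T$ maps into $M$. If
$\lambda>\theta$, this follows from \eqref{good}. Otherwise $p<2$ and
$\ka>\theta=d(J_*)$. In that case use pieces outside $I_*$, and discard
from each family the members $\zeta$ with $P_{J_*}T\zeta\neq0$. By
Lemma \ref{vanish}(a), at most $\theta$ members are discarded. This
proves the claim.

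Let $H$ be as in Lemma \ref{small}, so that $|H|<\lambda$. On each of
our $\lambda$ pieces, that lemma gives a bounded $x_i$ with
$\|x_i\|=1$, $Tx_i\in M$ and $\|P_{J\bs H}Tx_i\|<\ep$. Approximating
$P_HTx_i$, we can write $Tx_i=b_i+h_i$, where $\|h_i\|\leq2\ep$ and
$b_i$ is bounded and supported on finitely many pieces of $H$. The set
$H$ has fewer than $\lambda$ finite subsets. So for uncountably many
$i$ we have $|b_i|\leq R\chi_E$ and $\phi_{x_i}(c)>1/2$, with the same
$R$, $E$ and $c$. Selecting $n$ of these by Lemma \ref{select}, we
obtain
\[ (n/2)^{1/p}\leq2K_p\ep n^{1/p}+o(n^{1/p})
=\tfrac12n^{1/p}+o(n^{1/p}). \]
This is false for large $n$.

\medskip\noindent\emph{Step 3: $a^\theta_\mu(t)\leq a^\theta_\nu(Ct)$
for some $C$ and all $t$.}
Suppose not. Then for each $k\in\N$ there is a $t_k>0$ with
\[ a_\mu(t_k)\geq\lambda_k:=(a_\nu(kt_k)+\theta)^+. \]
Let $\ep=1/(16p'K_p)$, and fix $k$ for the moment. By \eqref{good} and
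the regularity of $\lambda_k$, there are a number $w_k\leq t_k$ and
$\lambda_k$ sets $A_i$, in distinct good pieces, with
$w_k/2<\mu(A_i)\leq w_k$. Put $g_i=T\chi_{A_i}$. Then $g_i\in M$ and
$\|g_i\|\leq Lw_k^{1/p}$.

Let $H_k$ consist of the non-atomic pieces of $\nu$ and its atoms of
measure at most $kt_k$. Then $|H_k|<\lambda_k$. Every other piece is an
atom of measure greater than $kw_k$. Hence
\[ |P_{J\bs H_k}g_i|\leq\beta_k:=Lk^{-1/p}. \]
Since $g_i\in M$, we can write $g_i=b_i+u_i+v_i$, where $b_i$ is
bounded and supported on finitely many pieces of $H_k$,
\[ u_i=\chi_{\{|g_i|>\delta\}}P_{J\bs H_k}g_i,\qquad
\|v_i\|\leq2\ep w_k^{1/p}, \]
and $\delta$ is a rational in $(0,\beta_k)$. Keep an uncountable family
$D^k$ of the functions $\chi_{A_i}$ for which the finite set of pieces,
an integer bound for $|b_i|$, and the rational $\delta=\delta_k$ are
the same.

Now fix $N$. As $\beta_k\to0$, we can choose $k_1<\dots<k_N$ with
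$\beta_{k_{m+1}}\leq\delta_{k_m}/2$. Let $W\geq\max_mw_{k_m}$, and put
$n_m=\lfloor W/w_{k_m}\rfloor$. Apply Lemma \ref{select}, using the
family $D^{k_m}$ exactly $n_m$ times, and taking $h_l=u_l+v_l$. The set
$E$ and the bound $R$ can be chosen independently of $W$, and the total
number of terms is $O(W)$. The selected sets are disjoint, and their
union has measure at least $NW/4$. Also,
$\|\oplus v_l\|\leq2\ep(NW)^{1/p}$. For $c>0$,
\[ \sum_l\nu\{|u_l|>c\}\leq
L^pW\sum_{m:\,\beta_{k_m}>c}\max(c,\delta_{k_m})^{-p}. \]
If $m_0$ is the largest index in the last sum, then
$\delta_{k_m}\geq2^{m_0-m}c$ for $m<m_0$. The sum is therefore at most
$2c^{-p}$, and so $\|\oplus u_l\|\leq2LW^{1/p}$. We conclude that
\[ (NW/4)^{1/p}\leq
p'K_p\bigl(2LW^{1/p}+2\ep(NW)^{1/p}\bigr)+o(W^{1/p}). \]
Dividing by $W^{1/p}$ and letting $W\to\infty$, we get
$N^{1/p}/8\leq2p'K_pL$. Since $N$ was arbitrary, this is a
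contradiction, and Theorem \ref{nec} is proved.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces.
An Introduction}, Springer-Verlag, 1976.

\bibitem{B} A. Bonami, \emph{\'Etude des coefficients de Fourier des
fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{F} D. H. Fremlin, \emph{Measure Theory, Vol. 3: Measure
Algebras}, Torres Fremlin, 2002.

\bibitem{JS} W. B. Johnson and G. Schechtman, \emph{Sums of independent
random variables in rearrangement invariant function spaces}, Ann.
Probab. \textbf{17} (1989), 789--808.

\bibitem{L1} D. H. Leung, \emph{Isomorphism of certain weak $L^p$
spaces}, Studia Math. \textbf{104} (1993), 151--160.

\bibitem{L2} D. H. Leung, \emph{Isomorphic classification of atomic
weak $L^p$ spaces}, arXiv:math/9408208.

\bibitem{L3} D. H. Leung, \emph{Purely non-atomic weak $L^p$ spaces},
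Studia Math. \textbf{122} (1997), 55--66; arXiv:math/9607208.

\bibitem{LS} D. H. Leung and R. Sabarudin, \emph{The classification
problem for nonatomic weak $L^p$ spaces}, J. Funct. Anal. \textbf{258}
(2010), 373--396.

\end{thebibliography}

\end{document}
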